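\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\V}{\mathrm V}
\newcommand{\MV}{\mathrm{MV}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\ve}{\varepsilon}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\Poly}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\SP}{\mathsf{\#P}}
\newcommand{\CEP}{\mathsf{C_{=}P}}
\newcommand{\Sig}{\Sigma^{\mathrm p}}
\newcommand{\EAF}{\textup{\textsc{EqualityAF}}}

\title[Equality in the Alexandrov--Fenchel inequality]
{A short proof that equality in the Alexandrov--Fenchel inequality is hard to decide}
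\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pak proved that deciding equality in the Alexandrov--Fenchel
inequality for totally unimodular polytopes is not in the polynomial
hierarchy, unless the hierarchy collapses. We give a proof of about one page.
It is based on Cartesian products, for which the defect of the inequality is
the square of a $2\times2$ determinant, and it shows that three distinct
polytopes suffice. By a separate argument, we prove that the problem is
$\CEP$-complete, and hence $\coNP$-hard, for faces of the unit cube.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{Foreword}
When is the Alexandrov--Fenchel inequality an equality? The question dates
from 1937, and for polytopes it now has two complementary answers. Shenfeld and
van Handel \cite{SvH} described the equality cases geometrically. Chan and Pak
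\cite{CP-AF} showed that, under a standard complexity assumption, no
description can be checked within the polynomial hierarchy.

The proof in \cite{CP-AF} passes through Stanley's inequality for linear
extensions, a chain of poset constructions, and an estimate for continued
fractions. We show that all of these can be avoided. An equality test for a
product of two polytopes compares a ratio in the first factor with a ratio in
the second. We put a hard counting problem in the first factor, and our guess
for its answer in the second.

\subsection{Alexandrov--Fenchel inequality}
For convex bodies $K,L$ and a list $\bQ=(Q_1,\dots,Q_{n-2})$ of convex bodies
in $\rr^n$, the mixed volumes satisfy
\begin{equation}\label{eq:AF}\tag{AF}
\V(K,L,\bQ)^2\ \ge\ \V(K,K,\bQ)\cdot \V(L,L,\bQ).
\end{equation}
A \emph{TU-polytope} is a polytope presented as $\{z: Az\le b\}$, with $b$
integral and with every minor of $A$ in $\{0,\pm1\}$. The problem $\EAF$ takes
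TU-polytopes $K,L,Q_1,\dots,Q_{n-2}$ as input, and asks whether the two sides
of \eqref{eq:AF} are equal.

\begin{thm}[Main theorem]\label{t:main}
For every $m\ge1$,
\[
\EAF\in\Sig_m\quad\Longrightarrow\quad \PH=\Sig_m.
\]
In particular, $\EAF\notin\PH$ unless $\PH$ collapses to a finite level. This
remains true under either one of the following restrictions on the input:
\begin{itemize}
\item[(a)] $Q_1=\dots=Q_{n-2}$, with the vectors $b$ written in binary;
\item[(b)] all vectors $b$ have entries in $\{0,1\}$.
\end{itemize}
\end{thm}

The sentence ``in particular'' is \cite[Thm~1.1]{CP-AF}. By (b), it holds for
unary input as well as binary. The construction in \cite{CP-AF} uses four
distinct polytopes, and \cite[\S10.8]{CP-AF} asks whether three are enough.
By (a) they are; see also \S\ref{ss:three}.

\subsection{Faces of the cube}
It is also left open in \cite[\S10.8]{CP-AF} whether $\EAF$ is $\coNP$-hard.
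The next result settles this. It is not needed for Theorem~\ref{t:main}.

\begin{thm}\label{t:cube}
Restricted to faces of $[0,1]^n$ that contain the origin, $\EAF$ is
$\CEP$-complete under polynomial time many-one reductions. In particular, it is
$\coNP$-hard.
\end{thm}

\subsection{Stability}
The \emph{defect} of \eqref{eq:AF} is its left side minus its right side. A
lower bound $\theta\ge0$ on the defect is of \emph{Bonnesen type} if $\theta$
vanishes only when the defect does. The following sharpens
\cite[Cor.~1.2]{CP-AF}, where the conclusion is $\PH=\NP$.

\begin{cor}\label{c:stab}
If some Bonnesen type bound is computable in polynomial time on faces of the
unit cube, then $\Poly=\NP$.
\end{cor}

\subsection*{Structure of the paper}
Section~\ref{s:def} fixes notation and states the results we quote, and
Section~\ref{s:hist} reviews earlier work. In Section~\ref{s:road} we state
four lemmas and deduce the results above. The three lemmas behind the main
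theorem are proved in Section~\ref{s:lemmas}, and the fourth in
Section~\ref{s:diff}. Section~\ref{s:fin} contains final remarks. The whole
proof of Theorem~\ref{t:main} consists of \S\ref{ss:three-lemmas},
\S\ref{ss:together} and Section~\ref{s:lemmas}.

\section{Definitions and notation}\label{s:def}

\subsection{Mixed volumes}
A \emph{convex body} is a nonempty compact convex set. For convex bodies
$C_1,\dots,C_n\subset\rr^n$, Minkowski's theorem \cite[\S5.1]{Schn} says that
$\Vol_n(\lambda_1C_1+\dots+\lambda_nC_n)$ is a homogeneous polynomial of degree
$n$ in $\lambda_1,\dots,\lambda_n\ge0$. We write $\MV(C_1,\dots,C_n)$ for its
coefficient of $\lambda_1\cdots\lambda_n$, so that $\MV=n!\,\V$. Thus
\eqref{eq:AF} is an equality exactly when
\[
\Delta(K,L,\bQ)\ :=\ \MV(K,L,\bQ)^2-\MV(K,K,\bQ)\,\MV(L,L,\bQ)
\]
is zero.

\subsection{Polytopes}\label{ss:poly}
For a poset $P$ with $d$ elements, let $e(P)\ge1$ be its number of linear
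extensions, and let $P-x$ be the subposet induced on the elements other than
$x$. The \emph{order polytope} is
\[
\cO_P:=\{z\in[0,1]^P:\ z_x\le z_y\text{ whenever }x\prec y\}.
\]
It splits into one simplex for each linear extension, and
$\Vol_d(\cO_P)=e(P)/d!$, see \cite{Sta}. Denote by $I_x$ the unit segment from
the origin along the coordinate $x$.

For $a\in\{0,1\}^n$, let $\Box(a):=[0,a_1]\times\dots\times[0,a_n]$. These are
the faces of the unit cube that contain the origin. If $a^1,\dots,a^n$ are the
rows of a $0/1$ matrix $A$, then $\sum_i\lambda_i\Box(a^i)$ is a box of volume
$\prod_j\sum_i\lambda_iA_{ij}$. Hence
\begin{equation}\label{eq:per}
\MV\big(\Box(a^1),\dots,\Box(a^n)\big)=\per A.
\end{equation}

Every polytope below is a product of order polytopes and integer intervals
$[0,c]$, $c\ge0$. Each row of its constraint matrix has at most one $1$, at
most one $-1$, and zeros elsewhere. Such matrices are totally unimodular
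\cite[\S19.3]{Schr}, so all these are TU-polytopes.

\subsection{Complexity}\label{ss:cc}
See \cite{AB} for the standard classes. The proof of Theorem~\ref{t:main}
quotes two results, both also used in \cite{CP-AF}:
\begin{itemize}
\item $\PH\subseteq\Poly^{\SP}$ (Toda \cite{Toda});
\item computing $e(P)$ is $\SP$-complete under polynomial time Turing
reductions (Brightwell and Winkler \cite{BW}).
\end{itemize}
The class $\CEP$ consists of the languages $\{w:f(w)=g(w)\}$ with $f,g\in\SP$.
Taking $g=0$ shows that it contains $\coNP$. The only complexity result quoted
for Theorem~\ref{t:cube} is the parsimonious Cook--Levin theorem
\cite[\S2.3]{AB}. Given an input to a polynomial time verifier, it produces in
polynomial time a 3CNF formula that has the witness bits among its variables,
and whose satisfying assignments restrict bijectively to the accepted witnesses.

\section{Background and historical overview}\label{s:hist}

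\subsection{Equality cases}
The description in \cite{SvH} has recently been extended to all convex bodies
by Xiong and Zou \cite{XZ}. In both papers, lower-dimensional bodies $Q_i$ give
rise to a condition that two mixed volumes in a subspace be equal. Chan and Pak
point to this condition as the source of hardness \cite[\S3.2]{CP-AF}.
Lemma~\ref{l:prod} isolates an elementary instance of it.

\subsection{Earlier hardness proofs}
The only published proof of the main theorem that we know is the original
one. It verifies a guessed value of $e(P)/e(P-x)$ by building auxiliary posets
with prescribed ratios. These come from continued fractions, and a theorem of
Yao and Knuth keeps their size polynomial. Four successive reductions then
turn a comparison of ratios into an instance of Stanley's inequality, and that
into an instance of \eqref{eq:AF}. The same plan is used for matroids in
\cite{CP-SY}. In our proof, the guessed numbers are simply the heights of two
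prisms.

Earlier, Ikenmeyer and Pak \cite[Thm~7.1.5]{IP} studied the defect for plane
rectangles whose side lengths are given implicitly, as numbers of satisfying
assignments. Lemma~\ref{l:prod} extends the formula for the defect of two
rectangles to higher dimensions.

\subsection{Permanents}\label{ss:hist-per}
A sequel on degenerate boxes is announced in \cite[\S10.6]{CP-AF}. In
\cite[\S1.6]{CP-corr}, Chan and Pak report that the equality cases of the
quadratic inequality for the permanent are not in $\PH$, citing a separate
work. By \eqref{eq:per} this is a statement about boxes, and priority for it is
theirs. We have not seen that work, and its methods may overlap with ours.

Curticapean \cite{Cur} proved that it is $\CEP$-complete to decide whether two
graphs have equally many perfect matchings. He notes in \cite[\S5]{Cur} that he
could not adapt his method to bipartite graphs, which is the case relevant to
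boxes. For bipartite graphs, the problem was shown to be outside $\PH$, barring
a collapse, in \cite{CP-coinc}. Lemma~\ref{l:diff} shows that it is
$\CEP$-complete.

\section{Proof roadmap}\label{s:road}

\subsection{Three lemmas}\label{ss:three-lemmas}
Let $n=d+r$ with $d,r\ge1$. Given convex bodies
$A_1,\dots,A_{d-1}\subset\rr^d$ and $B_1,\dots,B_{r-1}\subset\rr^r$, put
\[
\varphi(X):=\MV(X,A_1,\dots,A_{d-1}),\qquad
\psi(Y):=\MV(Y,B_1,\dots,B_{r-1}),
\]
and let $\bQ$ be the list of the $n-2$ bodies $A_i\times\{0\}$ and
$\{0\}\times B_j$. When $r=1$ there are no $B_j$, and $\psi([0,c])=c$.

\begin{lemma}[Product lemma]\label{l:prod}
For all convex bodies $X,X'\subset\rr^d$ and $Y,Y'\subset\rr^r$,
\[
\Delta(X\times Y,\ X'\times Y',\ \bQ)\ =\
\big(\varphi(X)\,\psi(Y')-\varphi(X')\,\psi(Y)\big)^2.
\]
\end{lemma}

\begin{lemma}\label{l:order}
Let $P$ be a poset with $d\ge2$ elements, let $x\in P$, and take
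$A_1=\dots=A_{d-1}=\cO_P$. Then $\varphi(\cO_P)=e(P)$ and
$\varphi(I_x)=e(P-x)$.
\end{lemma}

The third lemma is needed only for restriction (b).

\begin{lemma}\label{l:binary}
Take $B_i=[0,1]^{i+1}\times\{0\}^{r-i-1}$ for $1\le i\le r-1$. If
$c=\sum_{j=0}^{r-2}\gamma_j2^j$ with $\gamma_j\in\{0,1\}$, then
$\psi\big(\Box(0,\gamma_0,\dots,\gamma_{r-2})\big)=c$.
\end{lemma}

\subsection{Putting the lemmas together}\label{ss:together}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show how to verify a value of $e(P)$. Let $P$ have elements
$x_1,\dots,x_N$, and let $P_k$ be the subposet induced on $x_1,\dots,x_k$. Set
$c_1:=1=e(P_1)$, and let $c_2,\dots,c_N\in\{1,\dots,N!\}$ be guesses for
$e(P_2),\dots,e(P_N)$.

For (a), take $r=1$ and $Y_c:=[0,c]$. For (b), take $r=N^2+1$, and let $B_i$
and the face $Y_c$ be as in Lemma~\ref{l:binary}; this is possible for all
$c\le N!<2^{N^2}$. In both cases $\psi(Y_c)=c$. For $2\le k\le N$, apply
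Lemmas~\ref{l:prod} and~\ref{l:order} with $d=k$ and $A_i=\cO_{P_k}$:
\begin{equation}\label{eq:test}
\Delta\big(\cO_{P_k}\times Y_{c_k},\ I_{x_k}\times Y_{c_{k-1}},\ \bQ\big)
\ =\ \big(c_{k-1}\,e(P_k)-c_k\,e(P_{k-1})\big)^2.
\end{equation}
These are $N-1$ instances of $\EAF$. They can be written down in polynomial
time, and they obey the chosen restriction. If $c_{k-1}=e(P_{k-1})$, then this
number is nonzero, so \eqref{eq:test} vanishes if and only if $c_k=e(P_k)$. By
induction, all the instances are equalities if and only if all the guesses are
correct.

Now let $\mathcal L\in\PH$. By the theorems of Toda and Brightwell--Winkler,
$\mathcal L$ is decided by a polynomial time machine with an oracle for $e(P)$.
Simulate it within its time bound, and at each query guess the numbers $c_k$
and return $c_N$. An input lies in $\mathcal L$ if and only if there exist
guesses for which the simulation accepts and all the instances \eqref{eq:test}
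are equalities. For $m\ge1$, the class $\Sig_m$ is closed under polynomial
length existential quantifiers and under conjunctions of polynomially many
instances. Hence $\EAF\in\Sig_m$ implies $\mathcal L\in\Sig_m$.
\end{proof}

\subsection{Completeness}
For Theorem~\ref{t:cube}, the guessing is replaced by the following lemma.

\begin{lemma}[Difference lemma]\label{l:diff}
Let $\Phi$ be a 3CNF formula with a distinguished variable $p_0$. Let $N_1$ and
$N_0$ count the satisfying assignments in which $p_0$ is true and false,
respectively. One can construct in polynomial time a positive integer $\kappa$
and square $0/1$ matrices $A,A'$ that differ only in the first row, such that
\[
\per A-\per A'\ =\ \kappa\,(N_1-N_0).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:cube}]
By \eqref{eq:per}, both terms of $\Delta$ are products of two $0/1$ permanents.
They are therefore $\SP$ functions, and the problem is in $\CEP$.

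For hardness, let $f,g\in\SP$. Form a verifier whose first witness bit $p_0$
selects between the verifiers of $f$ and $g$, padding the shorter witnesses
with zeros. For an input $w$, the Cook--Levin theorem gives a formula with
$N_1=f(w)$ and $N_0=g(w)$. Take $A,A'$ from Lemma~\ref{l:diff}. Apply
Lemma~\ref{l:prod} with $r=1$ and $Y=Y'=[0,1]$, letting $X,X'$ be the faces
given by the two first rows, and $A_i$ the faces given by the common rows. All
the resulting bodies are faces of the unit cube containing the origin. By
\eqref{eq:per},
\[
\Delta=(\per A-\per A')^2=\kappa^2\big(f(w)-g(w)\big)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:stab}]
Testing whether $\theta=0$ solves the $\coNP$-hard problem of
Theorem~\ref{t:cube} in polynomial time.
\end{proof}

\section{Three volume computations}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l:prod}}
Let $K=X\times Y$ and $L=X'\times Y'$. The Minkowski combination of $K,L,\bQ$
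with coefficients $s,t,\lambda_i,\mu_j$ is a Cartesian product, of volume
\[
\Vol_d\Big(sX+tX'+\sum_i\lambda_iA_i\Big)\cdot
\Vol_r\Big(sY+tY'+\sum_j\mu_jB_j\Big).
\]
Consider the coefficient of $st\prod_i\lambda_i\prod_j\mu_j$. The first factor
has degree $d$ and must supply all $d-1$ variables $\lambda_i$, so it supplies
exactly one of $s,t$. The second factor supplies the other. Therefore
\[
\MV(K,L,\bQ)=\varphi(X)\psi(Y')+\varphi(X')\psi(Y).
\]
The same formula gives $\MV(K,K,\bQ)=2\varphi(X)\psi(Y)$ and
$\MV(L,L,\bQ)=2\varphi(X')\psi(Y')$. Now use
$(\alpha+\beta)^2-4\alpha\beta=(\alpha-\beta)^2$. \qed

\subsection{Proof of Lemma~\ref{l:order}}
We have $\varphi(\cO_P)=d!\,\Vol_d(\cO_P)=e(P)$. Next, the projection of
$\cO_P$ along the coordinate $x$ is $\cO_{P-x}$, since a point of $\cO_{P-x}$
extends by $z_x:=\max(\{0\}\cup\{z_y:y\prec x\})$. Adding $tI_x$ to a convex
body lengthens each nonempty fiber of this projection by $t$. With
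$\lambda=\lambda_1+\dots+\lambda_{d-1}$, we get
\[
\Vol_d(tI_x+\lambda\cO_P)=\lambda^d\,\Vol_d(\cO_P)
+t\lambda^{d-1}\,\Vol_{d-1}(\cO_{P-x}).
\]
The coefficient of $t\lambda_1\cdots\lambda_{d-1}$ is
$(d-1)!\,\Vol_{d-1}(\cO_{P-x})=e(P-x)$. \qed

\subsection{Proof of Lemma~\ref{l:binary}}
By \eqref{eq:per}, we need to count the ways of giving distinct columns to the
rows of a $0/1$ matrix. Suppose the row $(0,\gamma_0,\dots,\gamma_{r-2})$ takes
column $j+2$, which requires $\gamma_j=1$. Let the rows of
$B_1,\dots,B_{r-1}$ choose in turn. The row of $B_i$ has ones in columns
$1,\dots,i+1$, and $i-1$ of these are taken by $B_1,\dots,B_{i-1}$. It has two
choices if $i\le j$, and one if $i>j$, since column $j+2$ is taken as well. The
permanent is thus $\sum_j\gamma_j2^j=c$. \qed

\smallskip
This completes the proof of Theorem~\ref{t:main}.

\section{Permanents from formulas}\label{s:diff}

We prove Lemma~\ref{l:diff}. We compute with integer polynomials modulo the
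squares of all variables, so every element is uniquely a multilinear
polynomial. Write $\langle G\rangle$ for the coefficient in $G$ of the product
of all the variables introduced so far. A \emph{row} is a sum of distinct
variables. If $G$ is a product of as many rows as there are variables, then
$\langle G\rangle$ is the permanent of their $0/1$ coefficient matrix.

\subsection{Exact covers from formulas}
We may assume that the clauses of $\Phi$ are nonempty. Let $U$ consist of the
variables $p$ of $\Phi$, its clauses $C$, and the pairs $(p,C)$ with $p$
occurring in $C$. Let $\cS$ be the following indexed family of subsets of $U$:
\begin{itemize}
\item for each variable $p$, the sets $\{p\}$ and
$T_p:=\{p\}\cup\{(p,C):p\text{ occurs in }C\}$;
\item for each clause $C$ and each assignment $\alpha$ to its variables that
satisfies it, the set $\{C\}\cup\{(p,C):\alpha(p)\text{ is false}\}$.
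\end{itemize}
An \emph{exact cover} is a subfamily $\cC\subseteq\cS$ that partitions $U$. It
must contain one set for each variable and one for each clause. Call $p$ true
if $T_p$ is chosen. The pairs $(p,C)$ are then covered exactly once if and only
if the chosen assignments $\alpha$ agree with these truth values. So exact
covers are in bijection with satisfying assignments. Put $\ve_S:=-1$ for
$S=T_{p_0}$, and $\ve_S:=1$ otherwise. Then
\begin{equation}\label{eq:cover}
N_1-N_0\ =\ \sum_{\text{exact covers }\cC}\ \prod_{S\notin\cC}\ve_S.
\end{equation}

\subsection{Squares from exact covers}
Let $k:=\sum_{S\in\cS}|S|$ and $h:=k-|U|$. Every element lies in some set, so
$h\ge0$. Introduce $2k$ variables: $z_t$ for $t\in U$, then $g_1,\dots,g_h$,
and $|S|$ private variables for each $S\in\cS$. Put $g:=g_1+\dots+g_h$.

Let $S=\{t_1,\dots,t_\ell\}$ have private variables $s_1,\dots,s_\ell$, with
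$s_{\ell+1}:=s_1$. Define rows $b_i:=s_i+z_{t_i}$ and $a_i:=s_{i+1}+g$, and
signs $\ve_1:=\ve_S$ and $\ve_i:=1$ for $i>1$. Then
\[
b_i^2+\ve_ia_i^2\ =\ 2s_iz_{t_i}+2\ve_is_{i+1}\,g+\ve_ig^2.
\]
To obtain $s_1\cdots s_\ell$ in the product of these $\ell$ factors, each
factor must contribute a different private variable. If factor $i$ uses its
second term, then so must factor $i+1$, and so on around the cycle. Hence the
coefficient of $s_1\cdots s_\ell$ is
\[
2^{|S|}\Big(\prod_{t\in S}z_t+\ve_S\,g^{|S|}\Big).
\]
Multiply these expressions over $S\in\cS$. A term of the expansion contains
every $z_t$ exactly once if and only if the sets contributing their first
summand form an exact cover. Such a term contains $g^h=h!\,g_1\cdots g_h$.
Number all the triples $(a_i,b_i,\ve_i)$ from $1$ to $k$. By \eqref{eq:cover},
\begin{equation}\label{eq:squares}
\Big\langle\prod_{j=1}^k\big(b_j^2+\ve_ja_j^2\big)\Big\rangle
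\ =\ 2^k\,h!\,(N_1-N_0).
\end{equation}

\subsection{Rows from squares}
It remains to replace the factors in \eqref{eq:squares} by rows. The next
identity does this for one factor. It uses up a difference $x-y$ and returns a
new difference $u-v$, so it can be iterated.

\begin{lemma}\label{l:four}
Let $a,b$ be rows not involving the variables $x,y,u,v$. Put $(u',v'):=(u,v)$
if $\ve=1$, and $(u',v'):=(v,u)$ if $\ve=-1$. Let
\[
W:=(x+u+a)(y+v+a)\cdot(x+u'+b)(y+v'+b).
\]
Then the coefficient of $xy$ in $(x-y)W$ is $(u-v)(b^2+\ve a^2)$.
\end{lemma}

\begin{proof}
For an element $G=G_0+G_1x+G_2y+G_3xy$, with the $G_i$ free of $x$ and $y$, the
coefficient of $xy$ in $(x-y)G$ is $D(G):=G_2-G_1$. Multiplying out gives
$D(GH)=D(G)H_0+G_0D(H)$. Let $G$ and $H$ be the products of the first two and
the last two factors of $W$. Then $D(G)=u-v$ and $D(H)=\ve(u-v)$, so
\[
D(W)=(u-v)\big((u+b)(v+b)+\ve(u+a)(v+a)\big).
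\]
Finally, $(u-v)(u+v)=0$ and $(u-v)uv=0$, because $u^2=v^2=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:diff}]
Introduce further variables $x_0,y_0,\dots,x_k,y_k$. Let $W_j$ be the product
in Lemma~\ref{l:four} for $(x,y,u,v)=(x_{j-1},y_{j-1},x_j,y_j)$ and
$(a,b,\ve)=(a_j,b_j,\ve_j)$. Then $F:=W_1\cdots W_k\,y_k$ is a product of $4k+1$
rows in $4k+2$ variables. In $(x_0-y_0)F$, extract the coefficients of
$x_0y_0,\dots,x_{k-1}y_{k-1}$ in this order. At step $j$, the variables
$x_{j-1},y_{j-1}$ occur only in $(x_{j-1}-y_{j-1})W_j$, so Lemma~\ref{l:four}
applies. We are left with
\[
(x_k-y_k)\,y_k\prod_{j=1}^k\big(b_j^2+\ve_ja_j^2\big)
\ =\ x_ky_k\prod_{j=1}^k\big(b_j^2+\ve_ja_j^2\big).
\]
By \eqref{eq:squares}, we have
$\langle x_0F\rangle-\langle y_0F\rangle=2^kh!\,(N_1-N_0)$. Take
$\kappa:=2^kh!$, and let $A$ and $A'$ be the coefficient matrices of the rows
of $x_0F$ and $y_0F$.
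\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{Sources of the ideas}
The use of order polytopes, and the recovery of $e(P)$ from the ratios
$e(P_k)/e(P_{k-1})$, are taken from \cite[\S4]{CP-AF}. So is the aim of making
the defect a perfect square \cite[\S6]{CP-AF}. Guessing and verifying the
answers of a counting oracle is a known technique. It appears in \cite{Cur},
and in \cite{CP-coinc}, where it is credited to Ryan Williams. The formula for
$\MV(K,L,\bQ)$ in Section~\ref{s:lemmas} is a case of the classical
factorization of mixed volumes along a subspace \cite[\S5.3]{Schn}. Small $0/1$
matrices with a prescribed permanent, as in Lemma~\ref{l:binary}, go back to
Brualdi and Newman \cite{BN}.

In Section~\ref{s:diff}, the cycle of private variables and the filler
variables $g_i$ are modeled on the textbook reduction to three-dimensional
matching \cite[\S3.1.2]{GJ}. Encoding formulas by permanents with cancellation
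is due to Valiant \cite{Val}, and collecting all the signs into one subtraction
is due to Curticapean \cite{Cur}. We have not seen Lemma~\ref{l:four}
elsewhere.

\subsection{Three polytopes in unary}\label{ss:three}
Our proof treats (a) and (b) separately, whereas \cite{CP-AF} has four distinct
polytopes and unary input at once. If one is willing to quote an intermediate
result of that paper, Lemma~\ref{l:prod} gives three polytopes in unary as
well. Let $P,P'$ be posets with $N,N'$ elements, and let $x\in P$, $x'\in P'$.
Let every $A_i$ be the order polytope of their disjoint sum, and let $r=1$. By
Lemmas~\ref{l:prod} and~\ref{l:order}, and by counting shuffles of linear
extensions, $\Delta\big(I_x\times[0,N],\,I_{x'}\times[0,N'],\,\bQ\big)$ is the
square of
\[
\frac{(N+N'-1)!}{(N-1)!\,(N'-1)!}\,\big(e(P-x)\,e(P')-e(P)\,e(P'-x')\big).
\]
By \cite[Cor.~4.8]{CP-AF}, deciding whether this vanishes is not in $\PH$
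unless $\PH$ collapses. Nothing above depends on this remark.

\subsection{Stanley's inequality}
Chan and Pak also prove a hardness theorem for Stanley's inequality with two or
more fixed elements \cite[Thm~1.3]{CP-AF}, and deduce their main theorem from
it. Our argument bypasses that result and does not reprove it. Their conjecture
that the equality problem for Stanley's inequality is $\CEP$-complete
\cite[\S10.8]{CP-AF} is not settled by Theorem~\ref{t:cube}.

\end{document}
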